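\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Off}{\operatorname{Off}}
\newcommand{\cond}{\stackrel{\mathcal{D}}{\to}}
\newcommand{\conp}{\stackrel{\mathbb{P}}{\to}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dv}{\mathfrak{d}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
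\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfxi}{\boldsymbol{\xi}}
\newcommand{\bfSigma}{\mathbf{\Sigma}}
\newcommand{\bfLambda}{\mathbf{\Lambda}}
\newcommand{\bfDelta}{\mathbf{\Delta}}
\newcommand{\bfXi}{\mathbf{\Xi}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\newcommand{\bfOmega}{\mathbf{\Omega}}
\newcommand{\uS}{\underline{\mathbf{S}}}

\newtheorem{theorem}{Theorem}[section]
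\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Two-Sample Covariance Testing Across the Phase Transition:
Asymptotic Independence of U-Statistics and Leading Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{lam2025} proved that the Frobenius-norm statistic of \citet{lichen2012} is
asymptotically independent of finitely many leading sample eigenvalues, provided that the
corresponding population eigenvalues are bounded, simple and supercritical and that the data
have eight moments. We show that four moments suffice and that supercriticality, simplicity
and boundedness can all be dropped. In the proportional regime with bounded population spectra,
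independence holds on every scale coarser than $1/n$, which includes the Tracy--Widom scale.
It extends, with an explicit error bound, to all convex functionals of the two sample
covariance matrices that are Lipschitz in the spectral norm. If the data have a regular
density, the statistic is asymptotically independent of the $o(n)$ largest eigenvalues of both
samples, uniformly over all Borel sets and in the presence of spikes of size $o(\sqrt n)$. None
of the orders $1/n$, $o(n)$ and $o(\sqrt n)$ can be improved.
\end{abstract}

AMS subject classification: 60B20, 60F05, 62H15

Keywords and phrases: Asymptotic independence, Fisher's combination test, sample covariance
matrices, Stein's method, Tracy--Widom law.

\section{Introduction}

Two large covariance matrices may differ slightly in many directions or substantially in a few.
The U-statistic of \citet{lichen2012}, which estimates their squared Frobenius distance, is
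designed for the first situation, while a comparison of the largest sample eigenvalues, as in
\citet{zhang2022}, is designed for the second. When two such statistics are asymptotically
independent, their $p$-values can be merged by Fisher's rule with no further calibration.
\citet{yu2024} carried out this program for the U-statistic and an entrywise maximum with
Gaussian data, and \citet{lam2025} did so for the U-statistic and the leading eigenvalues.

The leading sample eigenvalues undergo a phase transition \citep{bbp2005}. A population
eigenvalue above a critical threshold is called supercritical and produces an outlier with
fluctuations of order $n^{-1/2}$. Without such an eigenvalue, the largest sample eigenvalue
stays at the edge of the bulk and typically fluctuates on the scale $n^{-2/3}$
\citep{johnstone2001,leeschnelli2016,bloemendal2013}. To our knowledge, the available results
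on the independence of leading eigenvalues from global statistics of sample covariance matrices
all concern finitely many supercritical eigenvalues. This is the case for \citet{lihanyao2020}
on the trace, for \citet{zhang2022} on linear spectral statistics, and for \citet{lam2025}.
Their proofs approximate an outlier by a quadratic form in the resolvent of the bulk, which
requires a gap between the two. For Wigner matrices, \citet{baik2018} found the joint law of an
outlier and a linear spectral statistic, \citet{johnstone2021} proved that the largest eigenvalue
is asymptotically independent of the log-determinant at the edge, and \citet{banerjee2022} treated
the independence of linear spectral statistics and the edge point process. These results do not
apply to the two-sample U-statistic, which is not a function of the two sample spectra.
\medskip

\noindent\textbf{Problem formulation.}
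We observe two independent samples of $p$-dimensional vectors, with sizes $n_1,n_2$ and
covariance matrices $\bfSigma_1,\bfSigma_2$, and consider the hypotheses
\begin{align}\label{eq_hyp}
\mathsf H_0:\bfSigma_1=\bfSigma_2\quad\text{vs.}\quad\mathsf H_1:\bfSigma_1\neq\bfSigma_2 .
\end{align}
All quantities may depend on $n=n_1+n_2$. The null hypothesis says nothing about the size or
the multiplicity of the leading population eigenvalues. We therefore ask for which population
spectra, and for how many sample eigenvalues, the asymptotic independence behind the combined
test holds.
\medskip

\noindent\textbf{Main contributions.}
We strengthen the main results of \citet[Theorems 2.1 and 2.3]{lam2025} as follows.
\begin{enumerate}
\item We prove asymptotic independence under four moments, with no condition on the phase, on
multiplicities or on the smallest population eigenvalue. Spikes may diverge, the sample sizes
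may differ, and $p/n$ need not converge (Theorem \ref{thm_eig}).
\item For data with a regular density, we show that the U-statistic is asymptotically
independent of every measurable function of the $o(n)$ largest eigenvalues of both samples. No
scaling and no limit law for these eigenvalues is needed (Theorem \ref{thm_tv}).
\item We extend the first result to differences of convex Lipschitz functionals of the sample
covariance matrices, with an error bound valid for all $n$ and $p$ (Theorem \ref{thm_convex}).
\item We show that our conditions on the size of the spikes, on the scale and on the number of
eigenvalues are sharp (Propositions \ref{prop_spike} and \ref{prop_scale}).
\end{enumerate}

\noindent\textbf{Outline.}
Section \ref{sec_main} contains the statistics, the main theorems and their consequences for
testing. Examples and counterexamples are given in Section \ref{sec_sharp}. Section
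\ref{sec_proofs} begins with a description of the method and then gives the proofs. Background
results and an elementary reduction of the U-statistic are collected in Appendix \ref{sec_app}.

\section{Testing the equality of general covariance matrices}\label{sec_main}

For $i=1,2$, the sample $\bfx^{(i)}_1,\dots,\bfx^{(i)}_{n_i}$ has mean $\overline\bfx^{(i)}$ and
sample covariance matrix
\[
\bfS_i=\frac1{n_i}\sum_{j=1}^{n_i}\big(\bfx_j^{(i)}-\overline\bfx^{(i)}\big)
\big(\bfx_j^{(i)}-\overline\bfx^{(i)}\big)^\top .
\]
The eigenvalues of a symmetric matrix $\bfA$ are $\lambda_1(\bfA)\ge\lambda_2(\bfA)\ge\dots$. We
write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms,
$\langle\cdot,\cdot\rangle$ for the trace inner product and $\circ$ for the entrywise product.

\subsection{Methodology}

\textbf{Frobenius norm.}
Let $h(\bfx,\bfx',\bfy,\bfy')=\frac14\{(\bfx-\bfx')^\top(\bfy-\bfy')\}^2$. Let $B_n^{(i)}$ be the
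average of $h$ over all quadruples of distinct observations from sample $i$. Let $C_n$ be its
average over distinct $\bfx,\bfx'$ from the first sample and distinct $\bfy,\bfy'$ from the
second. The unbiased estimator of $\|\bfSigma_1-\bfSigma_2\|_F^2$ due to \citet{lichen2012} and
its studentized version are
\[
U_n=B_n^{(1)}+B_n^{(2)}-2C_n,\qquad T_n=\frac{U_n}{\hat\sigma_n},\qquad
\hat\sigma_n=\frac{2B_n^{(1)}}{n_1}+\frac{2B_n^{(2)}}{n_2},
\]
with $T_n=0$ if $\hat\sigma_n=0$. To include alternatives, we also define
\begin{gather*}
\sigma_n^2=\sum_{i=1}^2\frac{4\tr^2(\bfSigma_i^2)}{n_i(n_i-1)}
+\frac{8\tr^2(\bfSigma_1\bfSigma_2)}{n_1n_2},\qquad
\vartheta_n=\frac{\|\bfSigma_1-\bfSigma_2\|_F^2}{\sigma_n},\qquad
\breve T_n=\frac{U_n}{\sigma_n}-\vartheta_n .
\end{gather*}

\noindent\textbf{Leading eigenvalues.}
The $k$ largest eigenvalues of both samples are collected in
\[
\bfLambda_{n,k}=\big(\lambda_1(\bfS_1),\dots,\lambda_k(\bfS_1),
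\lambda_1(\bfS_2),\dots,\lambda_k(\bfS_2)\big)^\top\in\R^{2k}.
\]

\noindent\textbf{Combined test statistic.}
Let $p_{n,1}=1-\Phi(T_n)$, where $\Phi$ is the standard normal distribution function, and let
$p_{n,2}\in[0,1]$ be a $p$-value based on $\bfLambda_{n,k}$. With $q_{1-\alpha}$ the
$(1-\alpha)$-quantile of $\chi^2_4$, Fisher's rule rejects $\mathsf H_0$ if
\begin{align}\label{eq_test}
T_{n,FC}=-2\log p_{n,1}-2\log p_{n,2}>q_{1-\alpha}.
\end{align}

\subsection{Theoretical results}

\textbf{Resolution.}
Suppose that $\bfSigma_1$ and $\bfSigma_2$ are not both zero, and put
\begin{gather*}
s_n=\max_{i=1,2}\|\bfSigma_i\|,\qquad f_n^2=\tr(\bfSigma_1^2)+\tr(\bfSigma_2^2),\qquad
\varepsilon_n=\frac{s_n}{f_n},\\
\delta_n=\varepsilon_n+\frac1{\sqrt n},\qquad
\rho_n=\delta_n\,\frac{s_n\sqrt{n+p}}{n}.
\end{gather*}
We call $\rho_n$ the resolution, since independence will hold on every coarser scale. If
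$p\asymp n$, $s_n\asymp1$ and $f_n^2\asymp p$, then $\rho_n\asymp1/n$.
\medskip

\noindent\textbf{Assumptions.}
Each result uses a subset of the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For some constant $c_0>0$ we have $n_i\ge\max(4,c_0n)$, $i=1,2$.
\item\label{A2} We have $\bfx_j^{(i)}=\bfSigma_i^{1/2}\bfz_j^{(i)}+\boldsymbol\mu_i$ with
deterministic $\boldsymbol\mu_i$. The entries of all vectors $\bfz_j^{(i)}$ are independent, and
identically distributed within each sample. They have mean $0$, variance $1$ and fourth moment at
most a constant $\gamma$.
\item\label{A3} $\delta_n^2(1+\vartheta_n)\to0$ as $n\to\infty$.
\item\label{A4} We have $p\asymp n$ and $\liminf_n\tr(\bfSigma_i^2)/p>0$, and there is a constant
$b_0>0$ such that
\[
\sum_{l:\,\lambda_l(\bfSigma_i)>b_0}\lambda_l^2(\bfSigma_i)=o(p),\qquad i=1,2.
\]
\item\label{A5} The entries of $\bfz_j^{(i)}$ have a density $\ee^{-v_i}$ that does not depend on
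$n$, where $v_i:\R\to\R$ is locally Lipschitz and $v_i'$ is the sum of a Lipschitz function and a
bounded function.
\end{enumerate}

\begin{remark}
Under $\mathsf H_0$, assumption \ref{A3} means $\varepsilon_n\to0$. This is equivalent to the
condition $\tr(\bfSigma_1^4)=o(\tr^2(\bfSigma_1^2))$ that \citet{lichen2012} impose for the
asymptotic normality of $T_n$ alone. If $\varepsilon_n\to0$, then \ref{A3} also holds for all
alternatives with bounded $\vartheta_n$. Assumption \ref{A4} allows a bounded bulk of any shape
together with finitely many spikes of size $o(\sqrt n)$, or with a growing number of smaller
spikes. Assumption \ref{A5} holds for the normal, Laplace, logistic and Student distributions.
\end{remark}

\begin{theorem}\label{thm_eig}
Assume \ref{A1}--\ref{A3} and fix $k,m\in\mathbb N$. Let $\bfW_n=\bfL_n\bfLambda_{n,k}+\bfb_n$
with deterministic $\bfL_n\in\R^{m\times2k}$ and $\bfb_n\in\R^m$. Suppose that $L_n=\|\bfL_n\|$
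satisfies
\begin{align}\label{eq_scale}
L_n\rho_n\to0,\qquad\text{or else that \ref{A4} holds and }\ L_ns_n/n\to0 .
\end{align}
If $\bfW_n\cond\bfW$, then
\[
(\breve T_n,\bfW_n)\cond(N,\bfW),
\]
where $N\sim\mathcal N(0,1)$ is independent of $\bfW$. Under $\mathsf H_0$, the same holds with
$T_n$ in place of $\breve T_n$.
\end{theorem}

Thus every marginal limit theorem for the leading eigenvalues on a scale satisfying
\eqref{eq_scale} is automatically a joint limit theorem. Under \ref{A4} and \ref{A5}, the
marginal limit and the restriction on the scale both become unnecessary, and $k$ may grow.

\begin{theorem}\label{thm_tv}
Assume \ref{A1}--\ref{A5} and let $k_n=o(n)$. Then
\[
\sup_{x\in\R}\ \sup_{\mathcal B}\
\Big|\PR\big(\breve T_n\le x,\ \bfLambda_{n,k_n}\in\mathcal B\big)
-\Phi(x)\,\PR\big(\bfLambda_{n,k_n}\in\mathcal B\big)\Big|\to0,
\]
where $\mathcal B$ ranges over the Borel subsets of $\R^{2k_n}$. Under $\mathsf H_0$, the same
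holds with $T_n$ in place of $\breve T_n$.
\end{theorem}

For the test \eqref{eq_test}, these theorems give the level and the limiting power.

\begin{corollary}\label{cor_test}
Suppose either that the conditions of Theorem \ref{thm_eig} hold and
$p_{n,2}=g(\bfW_n)+o_\PR(1)$ with $g$ continuous, or that the conditions of Theorem \ref{thm_tv}
hold and $p_{n,2}=g_n(\bfLambda_{n,k_n})+o_\PR(1)$ with $g_n$ measurable.
\begin{enumerate}
\item If $\mathsf H_0$ holds and $p_{n,2}$ is asymptotically uniform on $[0,1]$, then
$T_{n,FC}\cond\chi_4^2$, so the test has asymptotic level $\alpha$.
\item If $\vartheta_n\to\vartheta<\infty$ and $p_{n,2}\cond P$, then the rejection probability
converges to
\[
\PR\big(\{1-\Phi(N+\vartheta)\}P<\ee^{-q_{1-\alpha}/2}\big),
\]
where $N\sim\mathcal N(0,1)$ is independent of $P$.
\end{enumerate}
Under \ref{A1} and \ref{A2} alone, the rejection probability tends to $1$ if
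$\vartheta_n\to\infty$ or $p_{n,2}\conp0$.
\end{corollary}

Theorem \ref{thm_eig} is a special case of a result on convex functionals. Let $\CD(L)$ be the
class of differences $F-\tilde F$, where $F$ and $\tilde F$ are convex functions of a pair of
symmetric $p\times p$ matrices and both satisfy
\begin{align}\label{eq_lip}
|F(\bfA_1,\bfA_2)-F(\bfB_1,\bfB_2)|\le L\max_{i=1,2}\|\bfA_i-\bfB_i\| .
\end{align}

\begin{theorem}\label{thm_convex}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}[label=(\alph*)]
\item There is a constant $C=C(c_0,\gamma)$ such that, for all $n$, $p$, $t\in\R$ and all
$G\in\CD(L)$ with $|G|\le1$,
\[
\Big|\E\Big[\big(\ee^{\ii t\breve T_n}-\ee^{-t^2/2}\big)G(\bfS_1,\bfS_2)\Big]\Big|
\le C(1+|t|)\Big\{(\delta_n+L\rho_n)^{1/6}+\delta_n\sqrt{\vartheta_n}\Big\}.
\]
If the entries in \ref{A2} are bounded by $K$, the exponent $1/6$ can be replaced by $1$, with
$C$ depending also on $K$.
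\item Theorem \ref{thm_eig} remains true for
$\bfW_n=(G_{n,1}(\bfS_1,\bfS_2),\dots,G_{n,m}(\bfS_1,\bfS_2))^\top$, where $G_{n,l}\in\CD(L_n)$ and
$L_n$ satisfies \eqref{eq_scale}.
\end{enumerate}
\end{theorem}

\begin{remark}
Our results concern the dependence between the two parts of the test. We derive no new marginal
laws for eigenvalues, and $p_{n,2}$ must be calibrated for the regime at hand. We do not claim
that the exponent $1/6$ is optimal, or that Theorem \ref{thm_tv} holds for discrete
distributions. In the supercritical case, Lemma 4.2 of \citet{lam2025} also states independence
for alternatives with $\vartheta_n\asymp n$. These are excluded by \ref{A3}, but the test is
consistent against them by Corollary \ref{cor_test}.
\end{remark}

\section{Examples and sharpness}\label{sec_sharp}

\paragraph*{Supercritical and divergent spikes}
Under $\mathsf H_0$, the assumptions of \citet{lam2025} imply \ref{A1}--\ref{A4} with bounded
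$s_n$. Hence every $L_n=o(n)$ is admissible in Theorem \ref{thm_eig}, while their statistics have
$L_n\asymp\sqrt n$. The marginal limit theorems of \citet{zhang2022} need only four moments.
Consequently, Theorem 2.3 of \citet{lam2025} holds under four moments, and so does their Theorem
2.1 for any ratio-consistent variance estimator. Their lower bound on $\lambda_p(\bfSigma_i)$ can
be replaced by $\tr(\bfSigma_i^2)\to\infty$. Independence also holds for $t_7$ entries and for
repeated spikes, two cases that they examined by simulation. Finally, \ref{A4} implies
$s_n=o(\sqrt n)$, so under \ref{A4} the choice $L_n=O(\sqrt n)$ is admissible even if some spikes
diverge.

\paragraph*{Subcritical and critical spectra}
If \ref{A4} holds and $s_n$ is bounded, then $L_n\asymp n^{2/3}$ is admissible. For Gaussian data,
$n_i\bfS_i$ is a Wishart matrix with $n_i-1$ degrees of freedom. Theorem \ref{thm_eig} therefore
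applies to the Tracy--Widom limits of \citet{johnstone2001} and \citet{leeschnelli2016}, and to
the critical limits of \citet{bloemendal2013}. For $\bfSigma_1=\bfSigma_2=\bfI_p$ and any ratio
$p/n$, the quotient of $\rho_n$ and the Tracy--Widom scale $n^{-1}\sqrt{n+p}\,\min(n,p)^{-1/6}$ is
of order $\min(n,p)^{-1/3}$.

\paragraph*{Other statistics}
The class $\CD(2)$ contains the spectral norm of $\bfS_1-\bfS_2$, its largest absolute entry, and
$\sup_{\bfu\in\mathcal U}|\bfu^\top(\bfS_1-\bfS_2)\bfu|$ for any set $\mathcal U$ of unit vectors,
such as the sparse ones. Theorem \ref{thm_convex} covers these statistics on every scale
satisfying \eqref{eq_scale}.

\paragraph*{Sharpness of the conditions}
The condition $\varepsilon_n\to0$ is necessary for independence, and not only for normality. In
particular, for a single spike above a bounded bulk, independence breaks down exactly when the
spike reaches the order $\sqrt n$.

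\begin{proposition}\label{prop_spike}
Suppose that the data are Gaussian, $\mathsf H_0$ holds, $n_1=n_2$ and $p=O(n)$. Let
$W_n=\sqrt n\,\{\lambda_1(\bfS_1)-\lambda_1(\bfS_2)\}/s_n$. Then $(T_n,W_n)$ is tight, and all its
subsequential limits have independent components if and only if $\varepsilon_n\to0$.
\end{proposition}

The next example shows that $L_n\rho_n\to0$ cannot be weakened to $L_n\rho_n=O(1)$ in Theorem
\ref{thm_convex}, and that Theorem \ref{thm_tv} fails for every positive proportion of the
eigenvalues.

\begin{proposition}\label{prop_scale}
Suppose that the data are Gaussian, $\bfSigma_1=\bfSigma_2=\bfI_p$ and $n_1=n_2=p$, so that
$p\rho_n\asymp1$. For every $c\in(0,1)$ there are $G_n\in\CD(p)$ such that $W_n=G_n(\bfS_1,\bfS_2)$
has the following properties. With probability tending to one it equals a function of
$\bfLambda_{n,\lfloor cp\rfloor}$, the pair $(T_n,W_n)$ is tight, and no subsequential limit of this
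pair has independent components.
\end{proposition}

\section{Proofs}\label{sec_proofs}

We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ that depends only on the constants in the
assumptions in force. For a random variable or matrix $\bfA$, we put
$\|\bfA\|_{L^q}=(\E\|\bfA\|^q)^{1/q}$ and $\|\bfA\|_{F,q}=(\E\|\bfA\|_F^q)^{1/q}$. The index $n$ is
often dropped. Note that $\varepsilon\le1$ and $\sigma\asymp f^2/n$.

\subsection{Outline for the proofs of Theorems \ref{thm_eig}--\ref{thm_convex}}

We first replace $\breve T_n$ by a multilinear polynomial $Q$ of degree four in bounded functions
of the entries. The eigenvalues are always computed from the original data. For a bounded
statistic $G$, we then show that $\phi(t)=\E[\ee^{\ii tQ}G]$ nearly solves $\phi'(t)=-t\phi(t)$.
This is Stein's method in the form given by \citet{tikhomirov1980}. Its use for asymptotic
independence is due to \citet{pimentel2022} and was developed by \citet{tudor2023}, both in a
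Gaussian setting. The obstruction to independence is the inner product of the gradients of $Q$
and $G$, and we control it in two ways.

For Theorem \ref{thm_convex}, we show that $\nabla Q$ is small in spectral norm, while
\eqref{eq_lip} bounds $\nabla G$ in nuclear norm. Integration by parts is replaced by resampling
one entry at a time, as in \citet{chatterjee2008}. This produces Taylor remainders, which for
eigenvalues involve inverse spectral gaps. We do not estimate them individually. For a convex
function they are nonnegative, and their expected sum equals an expression involving only first
derivatives (Lemma \ref{lem_lin}). For this reason the phase plays no role.

For Theorem \ref{thm_tv}, we write $Q$ as the divergence of a vector field, and remove from this
field the part that moves the leading eigenvalues. The obstruction then vanishes identically, for
every function of those eigenvalues. The removed part has small divergence, because the edge of
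the spectrum can be cut off at an arbitrarily small cost in energy (Lemma \ref{lem_cutoff}).
Cutoffs of small energy play a similar role in the work of \citet{ghosh2017} on rigid point
processes.

\subsection{Proofs of Theorems \ref{thm_eig}--\ref{thm_convex}}

Let $\bfZ_i$ have the columns $\bfz_j^{(i)}$ and let $\bfZ=(\bfZ_1,\bfZ_2)\in\R^{p\times n}$. Its
entries are $z_e$ with $e=(a,j)$. Let $J_i$ index the columns of sample $i$, and write $i(j)=i$
for $j\in J_i$. With $\bfH_i=\bfI_{n_i}-n_i^{-1}\mathbf 1\mathbf 1^\top$ we have
$\bfS_i=n_i^{-1}\bfSigma_i^{1/2}\bfZ_i\bfH_i\bfZ_i^\top\bfSigma_i^{1/2}$. Define
\[
\bfR_{jk}=\bfSigma_{i(j)}^{1/2}\bfSigma_{i(k)}^{1/2},\qquad
w_{jk}=\begin{cases}0,&j=k,\\ 1/\{n_i(n_i-1)\},&j\ne k,\ i(j)=i(k)=i,\\
-1/(n_1n_2),&i(j)\ne i(k).\end{cases}
\]
Then $\|\bfR_{jk}\|\le s$, $\|\bfR_{jk}\|_F\le f$ and
$\sigma^2=4\sum_{j,k}w_{jk}^2\|\bfR_{jk}\|_F^4$. Let $\Off(\bfA)$ be the matrix $\bfA$ with its
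diagonal set to zero, so that $\|\Off(\bfA)\|\le2\|\bfA\|$. For $\bfXi\in\R^{p\times n}$ with columns
$\bfxi_j$, put
\begin{align}\label{eq_Q}
Q(\bfXi)=\frac1\sigma\sum_{j,k=1}^nw_{jk}\tr\big(\bfO_j\bfR_{jk}\bfO_k\bfR_{jk}^\top\big),
\qquad\bfO_j=\Off(\bfxi_j\bfxi_j^\top).
\end{align}
Every monomial of $Q$ is a product of four distinct entries.

Under \ref{A4}, let $\bar\bfSigma_i$ be obtained from $\bfSigma_i$ by setting the eigenvalues above
$b_0$ to zero. Define $\bar Q,\bar\bfR_{jk},\bar\sigma,\bar\delta$ as before from the pair
$(\bar\bfSigma_1,\bar\bfSigma_2)$. Then $\bar\sigma\asymp1$ and $\bar\delta\lesssim n^{-1/2}$.

We call $\bfXi$ a \emph{$K$-bounded version} of $\bfZ$ if $\xi_{aj}=\psi_{i(j)}(z_{aj})$ for two
functions $\psi_1,\psi_2$, and
\[
\E\xi_e=0,\qquad\E\xi_e^2=1,\qquad\E\xi_e^4\le256\gamma,\qquad|\xi_e|\le K .
\]
The theorems rest on three lemmas, which are proved in Appendix \ref{sec_reduction} and in
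Sections \ref{sec_convex} and \ref{sec_smooth}. Assumptions \ref{A1} and \ref{A2} are in force
throughout.

\begin{lemma}\label{lem_red}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\|\breve T_n-Q(\bfZ)\|_{L^2}\lesssim\delta(1+\sqrt\vartheta)$ and
$|\E Q(\bfZ)^2-1|\lesssim\varepsilon^2$.
\item $\hat\sigma_n\asymp\sigma_n$ with probability tending to one. If $\vartheta_n=o(n)$, then
$\hat\sigma_n/\sigma_n\conp1$.
\item For a $K$-bounded version $\bfXi$, we have
$\|Q(\bfZ)-Q(\bfXi)\|_{L^2}\lesssim\max_e\|z_e-\xi_e\|_{L^2}$, and likewise for $\bar Q$.
\item Under \ref{A4}, $\|Q(\bfZ)-\bar Q(\bfZ)\|_{L^2}\to0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem_convex}
Let $\bfXi$ be a $K$-bounded version of $\bfZ$, let $G\in\CD(L)$ with $|G|\le1$, and put
$\ell=Ls\sqrt{n+p}/n$. Then
\[
\Big|\E\Big[\big(\ee^{\ii tQ(\bfXi)}-\ee^{-t^2/2}\big)G(\bfS_1,\bfS_2)\Big]\Big|
\lesssim(1+|t|)K^5\delta(1+\ell).
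\]
Under \ref{A4}, the same holds with $(\bar Q,\bar\delta)$ in place of $(Q,\delta)$.
\end{lemma}

\begin{lemma}\label{lem_smooth}
Assume \ref{A4} and \ref{A5}, and let $k_n=o(n)$. Let $\bfXi$ be a $K$-bounded version of $\bfZ$
with fixed $\psi_1,\psi_2\in C_c^\infty(\R)$. Then, for every $t\in\R$,
\[
\sup_g\Big|\E\Big[\big(\ee^{\ii t\bar Q(\bfXi)}-\ee^{-t^2/2}\big)g(\bfLambda_{n,k_n})\Big]\Big|\to0,
\]
where the supremum is over all Borel functions with $|g|\le1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_convex}]
(a) Let $\xi_e$ be the standardized version of $z_e1\{|z_e|\le K/4\}$. We have
$\E[z_e^21\{|z_e|>K/4\}]\le16\gamma/K^2$. Hence, for $K\ge K_0(\gamma)$, this defines a $K$-bounded
version with $\|z_e-\xi_e\|_{L^2}\lesssim1/K$. Since $\delta\ell=L\rho$, Lemmas \ref{lem_red} and
\ref{lem_convex} bound the left-hand side in (a) by a constant times
\[
(1+|t|)\big\{\delta(1+\sqrt\vartheta)+K^{-1}+K^5(\delta+L\rho)\big\}.
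\]
If $\delta+L\rho\le1$, take $K=K_0(\delta+L\rho)^{-1/6}$. Otherwise the claim is trivial. For
bounded entries, take $\bfXi=\bfZ$.

(b) Let $G_n\in\CD(CL_n)$ with $|G_n|\le1$, where $C$ is any constant. We claim that
\begin{align}\label{eq_qual}
\E\big[(\ee^{\ii t\breve T_n}-\ee^{-t^2/2})G_n(\bfS_1,\bfS_2)\big]\to0 .
\end{align}
If $L_n\rho_n\to0$, this follows from (a). In the second case of \eqref{eq_scale}, we use $\bar Q$
and Lemma \ref{lem_red}(d). As $\bar\delta(1+\ell)\lesssim n^{-1/2}+L_ns_n/n\to0$, the upper limit of
the modulus in \eqref{eq_qual} is $\lesssim|t|/K$ for every fixed $K\ge K_0$. This proves the claim.

The class $\CD(L)$ contains the constants and is closed under negation. Sums and maxima of two of
its members lie in $\CD(2L)$, because
\[
\max(F_1-\tilde F_1,F_2-\tilde F_2)=\max(F_1+\tilde F_2,F_2+\tilde F_1)-(\tilde F_1+\tilde F_2).
\]
For $\bfx\in\R^m$ and $\kappa>0$, let
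$g(\mathbf w)=\max\{0,1-\kappa\max(0,w_1-x_1,\dots,w_m-x_m)\}$. Then \eqref{eq_qual} applies to
$g(\bfW_n)$. The sequence $(\breve T_n,\bfW_n)$ is tight by Lemma \ref{lem_red}(a), and every
subsequential limit $(T,\bfW)$ satisfies $\E[\ee^{\ii tT}g(\bfW)]=\ee^{-t^2/2}\E g(\bfW)$. Letting
$\kappa\to\infty$ gives
\[
\E\big[\ee^{\ii tT}1\{\bfW\le\bfx\}\big]=\ee^{-t^2/2}\,\PR(\bfW\le\bfx)
\qquad\text{for all }t\text{ and }\bfx .
\]
Hence $T$ is standard normal and independent of $\bfW$. Under $\mathsf H_0$ we have
$T_n-\breve T_n\conp0$ by Lemma \ref{lem_red}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_eig}]
The sum of the $l$ largest eigenvalues is a convex function with Lipschitz constant $l$ for the
spectral norm. Hence $\lambda_l(\bfS_i)$ belongs to $\CD(l)$, and each component of $\bfW_n$ belongs
to $\CD(2k^2L_n)$. Now apply Theorem \ref{thm_convex}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tv}]
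For any probability measure on $\R$, the space $C_c^\infty(\R)$ is dense in $L^4$. Approximate the
identity function, correct the mean by a multiple of a fixed bump function, and rescale. This
gives $\psi_1,\psi_2$ as in Lemma \ref{lem_smooth} with $\max_e\|z_e-\xi_e\|_{L^4}$ arbitrarily
small. By Lemma \ref{lem_red}(a), (c) and (d), the conclusion of Lemma \ref{lem_smooth} therefore
holds with $\breve T_n$ in place of $\bar Q(\bfXi)$.

Take any Borel sets $\mathcal B_n$ and any subsequence along which
$\PR(\bfLambda_{n,k_n}\in\mathcal B_n)$ converges, say to $c$. By L\'evy's continuity theorem, the
measures $\PR(\breve T_n\in\cdot\,,\bfLambda_{n,k_n}\in\mathcal B_n)$ converge weakly to
$c\,\mathcal N(0,1)$. Since $\Phi$ is continuous, their distribution functions converge uniformly.
This proves the assertion for $\breve T_n$. Under $\mathsf H_0$, use $T_n-\breve T_n\conp0$.
\end{proof}

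\subsection{Proof of Lemma \ref{lem_convex}}\label{sec_convex}

Let $\bfV=(V_e)=\nabla Q(\bfXi)\in\R^{p\times n}$. By multilinearity, $V_e$ does not depend on
$z_e$, and $4Q(\bfXi)=\sum_e\xi_eV_e$. The following properties of $\bfV$ are proved in Section
\ref{sec_grad}. They hold for the form \eqref{eq_Q} built from any pair of covariance matrices,
and in particular for $(\bar Q,\bar\delta)$. Nothing else about $Q$ is used in this subsection, so
the argument proves both statements of Lemma \ref{lem_convex}.

\begin{lemma}\label{lem_grad}
Let $\bfXi$ be a $K$-bounded version of $\bfZ$.
\begin{enumerate}[label=(\alph*)]
\item $\sum_e\E V_e^2\lesssim1$ and $\sum_e\E V_e^4\lesssim\delta^4$.
\item $\E\big|\frac14\|\bfV\|_F^2-1\big|\lesssim K^4\delta$.
\item The matrix $\bfV/16$ is the average of finitely many bounded random matrices $\bfV^\pi$ with
the following properties. The entry $V_e^\pi$ is a function of $\bfZ$ that does not depend on
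$z_e$. If $\bfOmega=(\omega_e)$, where $\omega_e$ is a function of $z_e$ with $\E\omega_e=0$ and
$\E\omega_e^4\le1$, then
\[
\|\bfV^\pi\|_{L^4}+\|\bfV^\pi\circ\bfOmega\|_{L^4}+\big\||\bfV^\pi|\circ\bfOmega\big\|_{L^4}
\lesssim K^4\delta ,
\]
where $|\bfV^\pi|=(|V_e^\pi|)$. In particular, $\|\bfV\|_{L^4}\lesssim K^4\delta$.
\end{enumerate}
\end{lemma}

Let $(z_e',\xi_e')$ be an independent copy of $(z_e,\xi_e)$, and put $d_e=z_e'-z_e$. A superscript
$e$ indicates that $z_e$ has been replaced by $z_e'$. We abbreviate $G=G(\bfS_1,\bfS_2)$ and
$Q=Q(\bfXi)$. The next lemma is the only place where convexity enters.

\begin{lemma}\label{lem_lin}
For $G\in\CD(L)$ there is a $p\times n$ matrix $\bfD=(D_e)$, which is a function of $\bfZ$, such that
\[
\big(\E\|\bfD\|_*^2\big)^{1/2}\lesssim\ell\qquad\text{and}\qquad
\sum_e\E\big[|V_e|\,|G^e-G-d_eD_e|\big]\lesssim K^4\delta\ell .
\]
\end{lemma}

\begin{proof}
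By the triangle inequality, it suffices to treat a convex function $F$ satisfying \eqref{eq_lip}.
Let $(\bfM_1,\bfM_2)$ be its subgradient at $(\bfS_1,\bfS_2)$ with the smallest Frobenius norm, which
is a measurable choice. By \eqref{eq_lip} and duality, $\|\bfM_i\|_*\le L$. Put
\[
\tilde\bfM_i=\bfSigma_i^{1/2}\bfM_i\bfSigma_i^{1/2},\qquad
\bfD_i=\frac2{n_i}\tilde\bfM_i\bfZ_i\bfH_i,\qquad\bfD=(\bfD_1,\bfD_2).
\]
Then $\|\tilde\bfM_i\|_*\le Ls$ and $\|\bfD\|_*\lesssim Ls\|\bfZ\|/n$. Theorem \ref{thm_latala} gives
$\|\bfZ\|_{L^4}\lesssim\sqrt{n+p}$, which proves the first bound.

For $e=(a,j)$ with $j\in J_i$, expanding the quadratic map $\bfZ_i\mapsto\bfS_i$ yields
\[
\langle\bfM_i,\bfS_i^e-\bfS_i\rangle=d_eD_e+d_e^2c_e,\qquad
c_e=\frac{n_i-1}{n_i^2}(\tilde\bfM_i)_{aa}.
\]
By convexity, $r_e=F^e-F-d_eD_e-d_e^2c_e\ge0$. Since $V_e^\pi$ depends on neither $z_e$ nor $z_e'$,
exchanging these two variables shows that $\E[|V_e^\pi|(F^e-F)]=0$. Moreover,
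$\E[d_e\mid\bfZ]=-z_e$ and $\E[d_e^2\mid\bfZ]=1+z_e^2$. Hence
\[
\E\big[|V_e^\pi|r_e\big]=\E\big[|V_e^\pi|z_eD_e\big]-\E\big[|V_e^\pi|(1+z_e^2)c_e\big].
\]
As $|F^e-F-d_eD_e|\le r_e+d_e^2|c_e|$, we obtain
\begin{align}\label{eq_key}
\sum_e\E\big[|V_e^\pi|\,|F^e-F-d_eD_e|\big]
\le\E\big\langle|\bfV^\pi|\circ\bfZ,\bfD\big\rangle+2\sum_e\E\big[|V_e^\pi|(1+z_e^2)|c_e|\big].
\end{align}
We have $\sum_a|(\tilde\bfM_i)_{aa}|\le\|\tilde\bfM_i\|_*\le Ls$. For every row $a$, the
Cauchy--Schwarz inequality gives
\[
\sum_j|V_{aj}^\pi|(1+z_{aj}^2)\le\sqrt n\,\|\bfV^\pi\|+\big\||\bfV^\pi|\circ\bfZ\big\|\,\|\bfZ\| .
\]
By Lemma \ref{lem_grad}(c), the right-hand side of \eqref{eq_key} is therefore
\[
\lesssim\frac{Ls}n\,\E\Big[\big\||\bfV^\pi|\circ\bfZ\big\|\,\|\bfZ\|+\sqrt n\,\|\bfV^\pi\|\Big]
\lesssim K^4\delta\ell .
\]
The claim follows, because $|V_e|/16$ is at most the average of the $|V_e^\pi|$.
\end{proof}

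\begin{proof}[Proof of Lemma \ref{lem_convex}]
Let $\phi(t)=\E[\ee^{\ii tQ}G]$, so that $\phi'(t)=\frac\ii4\sum_e\E[\xi_eV_e\ee^{\ii tQ}G]$.
Exchanging $z_e$ and $z_e'$, and using $\E[\xi_e'V_e\ee^{\ii tQ}G]=0$, we get
\[
\E[\xi_eV_e\ee^{\ii tQ}G]=\E\big[\xi_e'V_e(\ee^{\ii tQ^e}G^e-\ee^{\ii tQ}G)\big]
=I_{1,e}+I_{2,e}+I_{3,e}+I_{4,e},
\]
where
\begin{align*}
I_{1,e}&=\E\big[\xi_e'V_e(\ee^{\ii tQ^e}-\ee^{\ii tQ})G\big],&
I_{2,e}&=\E\big[\xi_e'V_e\ee^{\ii tQ}d_eD_e\big],\\
I_{3,e}&=\E\big[\xi_e'V_e(\ee^{\ii tQ^e}-\ee^{\ii tQ})d_eD_e\big],&
I_{4,e}&=\E\big[\xi_e'V_e\ee^{\ii tQ^e}(G^e-G-d_eD_e)\big].
\end{align*}
We have $Q^e-Q=(\xi_e'-\xi_e)V_e$ and $\E[\xi_e'(\xi_e'-\xi_e)\mid\bfZ]=1$. Taylor's formula thus
gives $|I_{1,e}-\ii t\E[V_e^2\ee^{\ii tQ}G]|\lesssim t^2\E|V_e|^3$. By Lemma \ref{lem_grad}(a) and the
Cauchy--Schwarz inequality, $\sum_e\E|V_e|^3\lesssim\delta^2$. Together with Lemma
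\ref{lem_grad}(b), this yields
\[
\Big|\sum_eI_{1,e}-4\ii t\phi(t)\Big|\lesssim|t|K^4\delta+t^2\delta^2 .
\]
Next, $\E[\xi_e'd_e\mid\bfZ]=\E[\xi_ez_e]$ lies in $[-1,1]$ and is constant within each sample. Hence
\[
\Big|\sum_eI_{2,e}\Big|\le\E\big[\|\bfV\|\,\|\bfD\|_*\big]\lesssim K^4\delta\ell .
\]
Since $d_e$ is independent of $V_e$ and $\|\bfD\|_F\le\|\bfD\|_*$,
\[
\sum_e|I_{3,e}|\le2|t|K^2\sum_e\E\big[|d_e|V_e^2|D_e|\big]
\lesssim|t|K^2\Big(\sum_e\E V_e^4\Big)^{1/2}\ell\lesssim|t|K^2\delta^2\ell .
\]
Finally, $\sum_e|I_{4,e}|\lesssim K^5\delta\ell$ by Lemma \ref{lem_lin}. Altogether,
$|\phi'(t)+t\phi(t)|\le r(1+t^2)$ for all $t$, with $r\lesssim K^5\delta(1+\ell)$. Integrating the
derivative of $\ee^{t^2/2}\phi(t)$ gives
\begin{align}\label{eq_ode}
\big|\phi(t)-\ee^{-t^2/2}\phi(0)\big|\le r(1+t^2)\int_0^{|t|}\ee^{(u^2-t^2)/2}\,du\le2r(1+|t|),
\end{align}
because the integral is at most $\min(|t|,2/|t|)$.
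\end{proof}

\subsection{Proof of Lemma \ref{lem_smooth}}\label{sec_smooth}

It suffices to prove the lemma along subsequences. We may thus assume that
$p/n_i\to y_i\in(0,\infty)$ and that the empirical spectral distribution of $\bfSigma_i$ converges
weakly to some $\nu_i$. By \ref{A4}, $\nu_i$ is supported in $[0,b_0]$ and is not the point mass at
zero. The $n_i\times n_i$ matrix
\[
\uS_i=n_i^{-1}\bfH_i\bfZ_i^\top\bfSigma_i\bfZ_i\bfH_i
\]
has the same nonzero eigenvalues as $\bfS_i$. It differs from $n_i^{-1}\bfZ_i^\top\bfSigma_i\bfZ_i$
by a matrix of rank at most two. By Theorem \ref{thm_mp}, its empirical spectral distribution
converges weakly in probability to a compactly supported law $\mu_i$, whose support has a right
endpoint $\beta_i>0$.

For a smooth function $\chi$, let $\chi[x,x']=\{\chi(x)-\chi(x')\}/(x-x')$ and $\chi[x,x]=\chi'(x)$.

\begin{lemma}\label{lem_cutoff}
For $i=1,2$ and every $\theta>0$, there are $b_i\in(0,\beta_i)$ and a smooth function
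$\chi_i:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[b_i,\infty)$, such that
\[
\int\chi_i^2\,d\mu_i+\iint(x+x')\,\chi_i[x,x']^2\,d\mu_i(x)\,d\mu_i(x')\le\theta .
\]
\end{lemma}

\begin{proof}
We drop the index $i$. Let $m=m(\zeta)$ be the Stieltjes transform of $\mu$. Taking imaginary
parts in \eqref{eq_mp} shows that $y\int|tm|^2|1+tm|^{-2}\,d\nu(t)\le1$. Multiplying \eqref{eq_mp}
by $m$ and using the Cauchy--Schwarz inequality, we get $|\zeta m+1|\le\sqrt y$. Hence
$m(\beta+\ii u)$ stays bounded as $u\downarrow0$. Its imaginary part shows that $\mu$ has no atom
at $\beta$. Its real part shows, by monotone convergence, that
\[
\int\frac{d\mu(x)}{\beta-x}<\infty .
\]
In particular, $\mu([\beta-2w,\beta])=o(w)$ as $w\downarrow0$.

Fix a smooth $\chi_0:\R\to[0,1]$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. For
$w<\beta/2$, put $\chi(x)=\chi_0((x-\beta)/w)$ and $b=\beta-w$. Then $\int\chi^2d\mu=o(w)$. If
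$x'\le x\le\beta$ and $\chi[x,x']\ne0$, then $x\ge\beta-2w$ and
\[
|\chi[x,x']|\lesssim\min\Big(\frac1w,\frac1{\beta-x'}\Big).
\]
Indeed, the first bound always holds. It implies the second if $\beta-x'\le4w$, and otherwise
$x-x'\ge(\beta-x')/2$. The double integral is therefore at most a constant times
\[
\frac{\mu([\beta-2w,\beta])}{w}\int\frac{d\mu(x')}{\beta-x'},
\]
which tends to zero with $w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_smooth}]
Fix $\theta\in(0,1)$ and take $\chi_i,b_i$ from Lemma \ref{lem_cutoff}. In this proof, implied
constants may depend on $\psi_i$ and $v_i$, but not on $\theta$, $\chi_i$ or $g$. We write
$Q=\bar Q(\bfXi)$ and $\bfV=\nabla\bar Q(\bfXi)$. The symbols $\partial_e$ and $\nabla_{\bfZ}$ denote
derivatives with respect to $z_e$ and $\bfZ$. We omit the sample index of $\psi$, $v$ and $\tau$
when they are applied to entries of $\bfZ$.
\smallskip

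\emph{Step 1: $Q$ is a divergence.} Let
$\tau_i(x)=\ee^{v_i(x)}\int_x^\infty\psi_i(u)\ee^{-v_i(u)}\,du$. Since $\psi_i$ is compactly supported
and $\E\psi_i(z)=0$, the function $\tau_i$ is compactly supported and Lipschitz. It satisfies
$v_i'\tau_i-\tau_i'=\psi_i$ almost everywhere, and $\E[\tau_i(z)\psi_i'(z)]=\E\psi_i^2(z)=1$. Define
\[
\bfX=\tfrac14\,\tau(\bfZ)\circ\bfV,\qquad
\bfPi=\diag\big(\chi_1(\uS_1),\chi_2(\uS_2)\big)\in\R^{n\times n}.
\]
Let $\dv$ be the divergence from Lemma \ref{lem_div}. As $V_e$ does not depend on $z_e$, we have
$\dv(\bfX)=\frac14\sum_e\xi_eV_e=Q$. For fixed $n$, the fields $\bfX$ and $\bfX\bfPi$ are bounded and
locally Lipschitz in $\bfZ$, with derivatives of at most linear growth. So Lemma \ref{lem_div}
applies to them.
\smallskip

\emph{Step 2: the field $\bfX(\bfI-\bfPi)$ does not move the leading eigenvalues.}
Let $\bfLambda^b$ be the vector with entries $\max\{\lambda_l(\uS_i),b_i\}$, where $l\le k_n$ and
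$i=1,2$. Let $G=g(\bfLambda^b)$ with $g\in C_c^\infty$ and $|g|\le1$. This function of $\bfZ$ has the
same regularity as the fields in Step 1. We claim that
\begin{align}\label{eq_orth}
\big\langle\bfX(\bfI-\bfPi),\nabla_{\bfZ}G\big\rangle=0\qquad\text{almost surely.}
\end{align}
Fix $\bfZ$ and write $\bfB=(\bfB_1,\bfB_2)=\bfX(\bfI-\bfPi)$. Along the line $\bfZ+h\bfB$, the
derivative of $\uS_i$ at $h=0$ is
\[
n_i^{-1}\bfH_i\big(\bfB_i^\top\bfSigma_i\bfZ_i+\bfZ_i^\top\bfSigma_i\bfB_i\big)\bfH_i .
\]
If $\bfu$ is an eigenvector of $\uS_i$ with eigenvalue at least $b_i$, then $\bfH_i\bfu=\bfu$ and
$\bfB_i\bfu=0$. Hence the compression of this derivative to each such eigenspace is zero. By
first-order perturbation theory, the corresponding eigenvalues change by $O(h^2)$, whether they are
simple or not. The eigenvalues below $b_i$ remain below $b_i$ for small $h$. Thus the derivative of
$G$ in the direction $\bfB$ vanishes. Since $G$ is differentiable almost everywhere,
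\eqref{eq_orth} follows.
\smallskip

\emph{Step 3: the field $\bfX\bfPi$ is negligible.} We show that
\begin{align}\label{eq_small}
\limsup_{n\to\infty}\E\Big[\|\bfX\bfPi\|_F^2+\sum_e\|\partial_e(\bfX\bfPi)\|_F^2\Big]\lesssim\theta .
\end{align}
Split $\tau(z_e)$ into its mean, which is constant within each sample, and a centered part. Lemma
\ref{lem_grad}(c) and Theorem \ref{thm_dev} then give
\begin{align}\label{eq_moments}
\|\bfX\|_{L^4}+\|\bfV\|_{L^4}\lesssim n^{-1/2},\qquad\|\bfXi\|_{L^8}\lesssim\sqrt n .
\end{align}
Clearly $\|\bfX\bfPi\|_F^2\le\|\bfX\|^2\|\bfPi\|_F^2$. We treat the two terms of
$\partial_e(\bfX\bfPi)=(\partial_e\bfX)\bfPi+\bfX\partial_e\bfPi$ in turn.

Let $\CH$ be the Hessian of $\bar Q$ at $\bfXi$, viewed as a symmetric operator on $\R^{p\times n}$.
For any $\bfB\in\R^{p\times n}$ with columns $\bfb_j$, put
$\dot\bfO_j=\Off(\bfb_j\bfxi_j^\top+\bfxi_j\bfb_j^\top)$. Then
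\[
\langle\bfB,\CH\bfB\rangle
=\frac2{\bar\sigma}\sum_{j,k}w_{jk}\tr\big(\dot\bfO_j\bar\bfR_{jk}\dot\bfO_k\bar\bfR_{jk}^\top\big)
+\frac4{\bar\sigma}\sum_j\bfb_j^\top\Off\Big(\sum_kw_{jk}\bar\bfR_{jk}\bfO_k\bar\bfR_{jk}^\top\Big)\bfb_j .
\]
For $j\ne k$, both $w_{jk}$ and $\bar\bfR_{jk}$ depend only on $(i(j),i(k))$, and
$\|\bar\bfR_{jk}\|\le b_0$. After adding and subtracting the terms with $j=k$, the first sum is in
absolute value
\[
\lesssim\frac1{n^2}\Big(\sum_{i=1}^2\Big\|\sum_{j\in J_i}\dot\bfO_j\Big\|_F^2
+\sum_j\|\dot\bfO_j\|_F^2\Big)\lesssim\frac{\|\bfB\|_F^2\|\bfXi\|^2}{n^2}.
\]
The second sum obeys the same bound, because $\|\sum_{k\in\CL}\bfO_k\|\le2\|\bfXi\|^2$ for every
index set $\CL$. Hence $\|\CH\|\lesssim\|\bfXi\|^2/n^2$. With $\bfE_e$ the matrix unit at $e$,
\[
4\,\partial_e\bfX=\tau'(z_e)V_e\bfE_e+\psi'(z_e)\,\tau(\bfZ)\circ(\CH\bfE_e).
\]
The columns of $\bfV$ have norm at most $\|\bfV\|$, so
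$\sum_eV_e^2\|\bfE_e\bfPi\|_F^2\le\|\bfV\|^2\|\bfPi\|_F^2$. Next,
$\sum_e\|\{\tau(\bfZ)\circ(\CH\bfE_e)\}\bfPi\|_F^2$ is the squared Hilbert--Schmidt norm of the
composition of three operators: $\CH$, a bounded entrywise multiplication, and right
multiplication by $\bfPi$. The last has squared Hilbert--Schmidt norm $p\|\bfPi\|_F^2$. Therefore
\begin{align}\label{eq_dX}
\sum_e\|(\partial_e\bfX)\bfPi\|_F^2\lesssim\big(\|\bfV\|^2+n^{-3}\|\bfXi\|^4\big)\|\bfPi\|_F^2 .
\end{align}

Now let $(\lambda_l,\bfu_l)$ be the eigenvalues and orthonormal eigenvectors of $\uS_i$. The
Daleckii--Krein formula \citep[Theorem V.3.3]{bhatia1997} states that
$\bfu_k^\top\partial_e\chi_i(\uS_i)\bfu_l=\chi_i[\lambda_k,\lambda_l]\,\bfu_k^\top(\partial_e\uS_i)\bfu_l$.
For $e=(a,j)$ in sample $i$, with $j$ counted within that sample,
\[
n_i\,\bfu_k^\top(\partial_e\uS_i)\bfu_l
=(\bfH_i\bfu_k)_j(\bfSigma_i\bfZ_i\bfH_i\bfu_l)_a+(\bfH_i\bfu_l)_j(\bfSigma_i\bfZ_i\bfH_i\bfu_k)_a .
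\]
Since $\bfSigma_i^2\preceq b_0\bfSigma_i+(\bfSigma_i-\bar\bfSigma_i)^2$, we have
$\|\bfSigma_i\bfZ_i\bfH_i\bfu_l\|^2\le b_0n_i\lambda_l+\|(\bfSigma_i-\bar\bfSigma_i)\bfZ_i\bfH_i\bfu_l\|^2$.
Summing over $e$, $k$ and $l$ gives
\begin{align}\label{eq_dPi}
\frac1n\sum_e\|\partial_e\chi_i(\uS_i)\|_F^2\lesssim\kappa_{n,i}
:=\frac1{n_i^2}\sum_{k,l}(\lambda_k+\lambda_l)\chi_i[\lambda_k,\lambda_l]^2
+\frac{\|\chi_i'\|_\infty^2}{n^2}\|(\bfSigma_i-\bar\bfSigma_i)\bfZ_i\|_F^2 .
\end{align}
By \eqref{eq_var} and \ref{A4}, the $L^2$ norm of $\|(\bfSigma_i-\bar\bfSigma_i)\bfZ_i\|_F^2$ is
$\lesssim n\|\bfSigma_i-\bar\bfSigma_i\|_F^2=o(n^2)$. The functions $\chi_i^2$ and
$(x+x')\chi_i[x,x']^2$ are bounded and continuous for $x,x'\ge0$. By the convergence of the
spectral distributions and Lemma \ref{lem_cutoff}, the variable
$\kappa_n=n^{-1}\|\bfPi\|_F^2+\kappa_{n,1}+\kappa_{n,2}$ therefore satisfies
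$\limsup_n\|\kappa_n\|_{L^2}\le2\theta$.

By \eqref{eq_dX} and \eqref{eq_dPi}, the integrand in \eqref{eq_small} is
$\lesssim(n\|\bfX\|^2+n\|\bfV\|^2+n^{-2}\|\bfXi\|^4)\kappa_n$. Now \eqref{eq_small} follows from
\eqref{eq_moments} and the Cauchy--Schwarz inequality.
\smallskip

\emph{Step 4: the variance term.} We have $\nabla_{\bfZ}Q=\psi'(\bfZ)\circ\bfV$, so
\[
\langle\bfX,\nabla_{\bfZ}Q\rangle=\frac14\|\bfV\|_F^2+\frac14\sum_e\omega_eV_e^2,\qquad
\omega_e=\tau(z_e)\psi'(z_e)-1 .
\]
The $\omega_e$ are bounded and centered. The Hoeffding decomposition $V_e^2=\sum_Ah_{e,A}$ involves
only sets $A$ of at most six entries, with $e\notin A$. The product $\omega_eh_{e,A}$ lies in the
Hoeffding space of $A\cup\{e\}$, and each set arises in this way from at most seven pairs $(e,A)$.
By orthogonality and Lemma \ref{lem_grad}(a),
\[
\E\Big(\sum_e\omega_eV_e^2\Big)^2\le7\sum_e\E\omega_e^2\,\E V_e^4\to0 .
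\]
With Lemma \ref{lem_grad}(b), it follows that $\langle\bfX,\nabla_{\bfZ}Q\rangle\to1$ in $L^1$. Since
$\E\|\nabla_{\bfZ}Q\|_F^2\lesssim1$, we conclude from \eqref{eq_small} and Lemma \ref{lem_div} that
\[
r_n=\E|\dv(\bfX\bfPi)|+\E\big|\langle\bfX(\bfI-\bfPi),\nabla_{\bfZ}Q\rangle-1\big|
\quad\text{satisfies}\quad\limsup_{n\to\infty}r_n\lesssim\sqrt\theta .
\]

\emph{Step 5: conclusion.} Let $\phi(t)=\E[\ee^{\ii tQ}G]$. Write
$Q=\dv(\bfX\bfPi)+\dv(\bfX(\bfI-\bfPi))$, integrate the second term by parts and use \eqref{eq_orth}:
\[
\phi'(t)=\ii\,\E\big[\dv(\bfX\bfPi)\ee^{\ii tQ}G\big]
-t\,\E\big[\langle\bfX(\bfI-\bfPi),\nabla_{\bfZ}Q\rangle\ee^{\ii tQ}G\big].
\]
Hence $|\phi'(t)+t\phi(t)|\le r_n(1+t^2)$, and \eqref{eq_ode} gives
\[
\big|\E\big[(\ee^{\ii tQ}-\ee^{-t^2/2})g(\bfLambda^b)\big]\big|\le2r_n(1+|t|).
\]
The right-hand side does not depend on $g$. By approximation in $L^1$ of the law of $\bfLambda^b$,
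the bound extends to all Borel functions with $|g|\le1$. Finally, $\mu_i((b_i,\infty))>0$ and
$k_n=o(n)$ imply $\PR(\bfLambda^b=\bfLambda_{n,k_n})\to1$. Let $n\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem_grad}}\label{sec_grad}

Here $s,f,\varepsilon,\delta,\sigma$ refer to the pair of matrices that defines $Q$. For
$\CL\subset\{1,\dots,n\}$, put
\[
\bfA_{j,\CL}=\frac4\sigma\sum_{k\in\CL}w_{jk}\bfR_{jk}\bfO_k\bfR_{jk}^\top,\qquad
\bfA_j=\Off(\bfA_{j,\{1,\dots,n\}}).
\]
The $j$th column of $\bfV$ is $\bfA_j\bfxi_j$, and $\bfA_j$ is independent of $\bfxi_j$ because
$w_{jj}=0$. Note that $|w_{jk}|/\sigma\lesssim1/(nf^2)$. We first show that
\begin{align}\label{eq_A}
\|\bfA_{j,\CL}\|_{F,4}\lesssim n^{-1/2},\qquad\|\bfA_{j,\CL}\|_{L^4}\lesssim K^4\delta\,n^{-1/2}.
\end{align}
By \eqref{eq_O}, $\E\|\bfR_{jk}\bfO_k\bfR_{jk}^\top\|_F^2\le2f^4$. The summands are independent and
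centered, so the first bound follows from Lemma \ref{lem_hyp}. For the second bound, we may assume
that $\CL$ lies within one sample and that $j\notin\CL$. Then $w_{jk}$ and $\bfR=\bfR_{jk}$ do not
depend on $k\in\CL$. With $\bfXi_\CL$ the submatrix of columns in $\CL$,
\[
\sum_{k\in\CL}\bfR\bfO_k\bfR^\top=\bfR\big(\bfXi_\CL\bfXi_\CL^\top-|\CL|\bfI_p\big)\bfR^\top
-\bfR\diag\Big(\sum_{k\in\CL}(\xi_{ak}^2-1)\Big)_{a\le p}\bfR^\top .
\]
By Theorem \ref{thm_dev}, the first term has $L^4$ norm $\lesssim K^4(\sqrt n\,sf+f^2)$. The entries
of the second term are linear forms in independent centered variables bounded by $K^2$. By
Hoeffding's and Minkowski's inequalities, its $\|\cdot\|_{F,4}$ norm is
$\lesssim K^2\{n\sum_a(\bfR^\top\bfR)_{aa}^2\}^{1/2}\le K^2\sqrt n\,sf$. Dividing by $nf^2$ proves
\eqref{eq_A}.
\smallskip

(a) The monomials of $Q$ are orthonormal, so $\sum_e\E V_e^2=4\E Q^2=4+O(\varepsilon^2)$ by Lemma
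\ref{lem_red}(a). By \eqref{eq_O},
\[
\E V_{aj}^2=\sum_b\E(\bfA_j)_{ab}^2\lesssim n\,\frac{s^2f^2}{n^2f^4}=\frac{\varepsilon^2}n\le\delta^4 .
\]
Lemma \ref{lem_hyp} now gives $\sum_e\E V_e^4\lesssim\sum_e(\E V_e^2)^2\lesssim\delta^4$.
\smallskip

(b) We have $\|\bfV\|_F^2=\sum_j\bfxi_j^\top\bfA_j^2\bfxi_j$. By \eqref{eq_var} and \eqref{eq_A},
\[
\E\big|\bfxi_j^\top\bfA_j^2\bfxi_j-\|\bfA_j\|_F^2\big|\lesssim\E\big[\|\bfA_j\|\,\|\bfA_j\|_F\big]
\lesssim K^4\delta/n .
\]
Write $\bfA_j=\sum_k\bfN_k$ with the independent centered matrices
$\bfN_k=4\sigma^{-1}w_{jk}\Off(\bfR_{jk}\bfO_k\bfR_{jk}^\top)$. As above, $\|\bfN_k\|_{F,4}\lesssim1/n$.
By \eqref{eq_O}, $\E\langle\bfN_k,\bfB\rangle^2\lesssim\varepsilon^4n^{-2}\|\bfB\|_F^2$ for
deterministic $\bfB$. Therefore
\[
\Var\big(\|\bfA_j\|_F^2\big)\lesssim\sum_k\E\|\bfN_k\|_F^4+\sum_{k\ne l}\E\langle\bfN_k,\bfN_l\rangle^2
\lesssim\frac1{n^3}+\frac{\varepsilon^4}{n^2}\lesssim\frac{\delta^2}{n^2}.
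\]
Summing over $j$ gives $\E\big|\|\bfV\|_F^2-\E\|\bfV\|_F^2\big|\lesssim K^4\delta$. Since
$\E\|\bfV\|_F^2=4+O(\varepsilon^2)$, this proves (b).
\smallskip

(c) We use the standard decoupling by random partitions \citep[Section 6.1]{vershynin2018}. For
$\pi=(I,J)$ with $I\subset\{1,\dots,p\}$ and $J\subset\{1,\dots,n\}$, let
\[
V_{aj}^\pi=1\{a\in I,\ j\in J\}\sum_{b\notin I}(\bfA_{j,J^c})_{ab}\,\xi_{bj}.
\]
If $a\ne b$ and $j\ne k$, then a proportion $1/16$ of all pairs $\pi$ satisfies $a\in I$,
$b\notin I$, $j\in J$ and $k\notin J$. Hence the average of the $\bfV^\pi$ is $\bfV/16$. The matrix
$\bfV^\pi$ vanishes outside $I\times J$, and it depends only on the entries of $\bfZ$ outside
$I\times J$.

Let $\bfP_I$ be the coordinate projection onto $I$. The matrix $\bfB=\bfP_I\bfA_{j,J^c}\bfP_{I^c}$ is
the same for all $j\in J\cap J_i$ and is independent of $\bfXi_J$. The columns of $\bfV^\pi$ in
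$J\cap J_i$ form the matrix $\bfB\bfXi_{J\cap J_i}$. Applying Theorem \ref{thm_dev} conditionally on
$\bfB$, and then \eqref{eq_A}, we obtain
\[
\|\bfB\bfXi_{J\cap J_i}\|_{L^4}\lesssim\sqrt n\,\|\bfB\|_{L^4}+K^2\|\bfB\|_{F,4}\lesssim K^4\delta .
\]
Thus $\|\bfV^\pi\|_{L^4}\lesssim K^4\delta$. The polynomial $V_e^\pi$ consists of some of the
monomials of $V_e$, so $\sum_e\E(V_e^\pi)^4\lesssim\delta^4$ as in (a).

Now condition on the entries outside $I\times J$. Both $\bfV^\pi\circ\bfOmega$ and
$|\bfV^\pi|\circ\bfOmega$ then have independent centered entries. The rows and columns of
$\bfV^\pi$ have norm at most $\|\bfV^\pi\|$. By Theorem \ref{thm_latala}, the conditional fourth
moments of both spectral norms are therefore $\lesssim\|\bfV^\pi\|^4+\sum_e(V_e^\pi)^4$. Taking
expectations completes the proof. \qed

\subsection{Proof of Corollary \ref{cor_test}}

We have $T_n=(\sigma_n/\hat\sigma_n)(\breve T_n+\vartheta_n)$ whenever $\hat\sigma_n>0$. Apply
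Theorem \ref{thm_eig}, or Theorem \ref{thm_tv} with $\mathcal B=\{g_n\le u\}$, together with Lemma
\ref{lem_red}(b). This gives $(T_n,p_{n,2})\cond(N+\vartheta,P)$ with independent components. The
variable $\{1-\Phi(N+\vartheta)\}P$ has no positive atom, so part 2 follows. In part 1, the two
limiting $p$-values are independent and uniform, which gives the $\chi_4^2$ law.

For the last statement, Lemma \ref{lem_red}(a) gives $\breve T_n=O_\PR(1+\sqrt{\vartheta_n})$. If
$\vartheta_n\to\infty$, then Lemma \ref{lem_red}(b) yields $T_n\conp\infty$, so $p_{n,1}\conp0$.
Both summands in \eqref{eq_test} are nonnegative, and hence $T_{n,FC}\conp\infty$ as soon as one of
the two $p$-values tends to zero. \qed

\subsection{Proofs of Propositions \ref{prop_spike} and \ref{prop_scale}}

In both proofs, $\breve T_n$ is bounded in $L^2$ and $T_n-\breve T_n\conp0$, by Lemma \ref{lem_red}.

\begin{proof}[Proof of Proposition \ref{prop_spike}]
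By rotation and scaling, we may assume that
$\bfSigma_1=\bfSigma_2=\bfSigma=\diag(\alpha_1,\dots,\alpha_p)$ with
$1=\alpha_1\ge\dots\ge\alpha_p$. If $\bfu$ is a leading unit eigenvector of $\bfS_i$, then almost
surely
\begin{align}\label{eq_gradl}
\sum_{j\in J_i}\Big(\frac{\partial\lambda_1(\bfS_i)}{\partial z_{aj}}\Big)^2
=\frac4{n_i}\,\alpha_au_a^2\,\lambda_1(\bfS_i).
\end{align}
Since $\E\lambda_1(\bfS_i)=O(1)$ and $\E W_n=0$, the Gaussian Poincar\'e inequality gives
$\E W_n^2=O(1)$. This proves tightness. If $\varepsilon_n\to0$, then
$\sqrt n\rho_n=O(\delta_n)\to0$, and Theorem \ref{thm_eig} applies along every convergent
subsequence.

Otherwise, $f_n$ is bounded along a subsequence, and there $\tr\bfSigma\le\sqrt pf_n=O(\sqrt n)$.
Passing to a further subsequence, we may assume that $r=\#\{a:\alpha_a\ge1/2\}$ is constant, that
$\alpha_1,\dots,\alpha_r$ converge, and that $n\sigma_n\to c_1\in(0,\infty)$. Let $\CF_n$ be generated
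by the first $r$ rows of $\bfZ$. Partition $\bfS_i$ into blocks $\bfS_i^{11},\bfS_i^{12},\bfS_i^{22}$
accordingly. By the central limit theorem, $\bfG_n=\sqrt n(\bfS_1^{11}-\bfS_2^{11})$ converges in
law to a symmetric Gaussian $r\times r$ matrix $\bfG$ with full support. We may assume that
$(\breve T_n,W_n,\bfG_n)\cond(T,W,\bfG)$. We make three observations.

First, Theorem \ref{thm_dev} and $\tr\bfSigma=o(n)$ give $\|\bfS_i-\bfSigma\|_{L^2}\to0$. Hence
$\sum_{a>r}u_a^2\conp0$. By \eqref{eq_gradl} and the Poincar\'e inequality conditionally on $\CF_n$,
we get $W_n-\E[W_n\mid\CF_n]\to0$ in $L^2$.

Second, $\lambda_1(\bfS_i^{11})\conp1$ and $\|\bfS_i^{22}\|\le1/2+o_\PR(1)$. The Schur complement
formula shows that, with probability tending to one,
\[
0\le\lambda_1(\bfS_i)-\lambda_1(\bfS_i^{11})\le3\|\bfS_i^{12}\|_F^2 .
\]
Given $\CF_n$, the columns of $\bfS_i^{12}$ are independent with laws
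$\mathcal N(0,\alpha_a\bfS_i^{11}/n_i)$, $a>r$. So
$\|\bfS_i^{12}\|_F^2\le n_i^{-1}\tr(\bfS_i^{11})\{\tr\bfSigma+O_\PR(1)\}$. By Weyl's inequalities,
there is a constant $c_2$ such that
\begin{align}\label{eq_sandwich}
\lambda_r(\bfG)-c_2\le W\le\lambda_1(\bfG)+c_2\qquad\text{almost surely.}
\end{align}

Third, let $U_n'$ be the statistic $U_n$ computed from the first $r$ coordinates. Expand the kernel
$h$ as a sum over pairs $(a,b)$ of coordinates. The terms with exactly one of $a,b$ above $r$ have
conditional mean zero given $\CF_n$. The terms with $a,b>r$ are independent of $\CF_n$, and their
contribution to $U_n$ has mean zero under $\mathsf H_0$. Hence $\E[U_n\mid\CF_n]=U_n'$. In the fixed
dimension $r$, \eqref{eq_null} and the law of large numbers give
$nU_n'=\|\bfG_n\|_F^2-c_3+o_\PR(1)$ for a constant $c_3$.

By the first and third observations and uniform integrability,
\[
\E[Tg(W)]=c_1^{-1}\E\big[(\|\bfG\|_F^2-c_3)g(W)\big]
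\]
for bounded Lipschitz functions $g$, and hence for all bounded Borel functions. By
\eqref{eq_sandwich}, the event $\{W>x\}$ has positive probability for every $x$, and on it
$\|\bfG\|_F\ge x-c_2$. Thus $\E[T\mid W>x]\to\infty$ as $x\to\infty$, so $T$ and $W$ are dependent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_scale}]
Let $\mu$ be the Marchenko--Pastur law on $[0,4]$, and choose $b\in(2,4)$ with $\mu([b,4])<c$. Let
$\varphi$ be smooth and convex, with $\varphi=0$ on $(-\infty,b]$ and $0<\varphi'\le1$ on
$(b,\infty)$. Put $W_n=\tr\varphi(\bfS_1)-\E\tr\varphi(\bfS_1)$. This functional is convex and
satisfies \eqref{eq_lip} with $L=p$. With probability tending to one, fewer than
$\lfloor cp\rfloor$ eigenvalues exceed $b$, and only these contribute. The gradient of $W_n$ with
respect to $\bfZ_1$ is $\bfD=2p^{-1}\varphi'(\bfS_1)\bfZ_1\bfH_1$, and $\E\|\bfD\|_F^2\le4$. By the
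Poincar\'e inequality, $\E W_n^2\le4$.

Let $\bfV_1$ be the gradient of $Q(\bfZ)$ with respect to $\bfZ_1$. Gaussian integration by parts
gives $\E[Q(\bfZ)W_n]=\frac14\E\langle\E[\bfV_1\mid\bfZ_1],\bfD\rangle$. From \eqref{eq_Q},
\[
\frac{\sigma_np(p-1)}4\,\E[\bfV_1\mid\bfZ_1]
=\bfZ_1\bfZ_1^\top\bfZ_1-\diag(\bfZ_1\bfZ_1^\top)\bfZ_1-\bfZ_1\diag(\bfZ_1^\top\bfZ_1)
+\bfZ_1\circ\bfZ_1\circ\bfZ_1 .
\]
Both diagonal matrices differ from $p\bfI_p$ by $O(p^{3/4})$ in $\|\cdot\|_{L^4}$, and the last term
is $O(p)$ in $\|\cdot\|_{L^2}$. So the right-hand side equals $(\bfZ_1\bfZ_1^\top-2p\bfI_p)\bfZ_1$ up to
$o(p^{3/2})$ in $\|\cdot\|_{L^2}$. Moreover, $\sigma_n\to4$, $\|\bfD\|_*\le\sqrt p\|\bfD\|_F$, and
$p^{-1}\bfZ_1\bfZ_1^\top-\bfS_1$ is a rank-one matrix whose norm has bounded moments. It follows that
\[
\E[Q(\bfZ)W_n]=\frac1{2p}\E\tr\big\{\varphi'(\bfS_1)\bfS_1(\bfS_1-2\bfI_p)\big\}+o(1)
\to\frac12\int\varphi'(x)\,x(x-2)\,d\mu(x)>0 .
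\]
By Lemma \ref{lem_hyp}, $Q(\bfZ)$ is bounded in $L^4$, so $Q(\bfZ)W_n$ is uniformly integrable. Since
$T_n-Q(\bfZ)\conp0$, every subsequential limit $(T,W)$ satisfies $\E T=0$ and $\E[TW]>0$.
\end{proof}

\appendix
\section{Appendix}\label{sec_app}

\subsection{Background results}

Let $\bfz\in\R^p$ have independent entries with mean $0$, variance $1$ and bounded fourth moments,
and let $\bfO=\Off(\bfz\bfz^\top)$. For deterministic $\bfA$, $\bfx$ and $\bfy$, direct expansion gives
\begin{gather}
\Var(\bfz^\top\bfA\bfz)\lesssim\|\bfA\|_F^2,\label{eq_var}\\
\E\tr^2(\bfO\bfA)\le2\|\Off(\bfA)\|_F^2,\qquad
\E(\bfx^\top\bfO\bfy)^2=\|\bfx\|^2\|\bfy\|^2+(\bfx^\top\bfy)^2-2\sum_ax_a^2y_a^2 .\label{eq_O}
\end{gather}
The inequality in \eqref{eq_O} is an equality if $\bfA$ is symmetric.

\begin{lemma}[{\citealp[Section 3]{mossel2010}}]\label{lem_hyp}
Let $P$ be a multilinear polynomial of degree at most four in independent variables with mean $0$,
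variance $1$ and fourth moments at most $\gamma$. Then $\|P\|_{L^4}\le C(\gamma)\|P\|_{L^2}$.
\end{lemma}

By Minkowski's inequality, $\|\bfA\|_{F,4}\le C(\gamma)\|\bfA\|_{F,2}$ for every matrix $\bfA$ whose
entries are such polynomials.

\begin{theorem}[\citealp{latala2005}]\label{thm_latala}
If $\bfA=(A_{aj})$ has independent centered entries, then, with an absolute constant $C$,
\[
\|\bfA\|_{L^4}\le C\Big\{\max_a\Big(\sum_j\E A_{aj}^2\Big)^{1/2}
+\max_j\Big(\sum_a\E A_{aj}^2\Big)^{1/2}+\Big(\sum_{a,j}\E A_{aj}^4\Big)^{1/4}\Big\}.
\]
\end{theorem}

Lata{\l}a states this bound for $\E\|\bfA\|$. The version above follows from the
Hoffmann-J{\o}rgensen inequality $\|\bfA\|_{L^4}\le C(\E\|\bfA\|+\|\max_{a,j}|A_{aj}|\|_{L^4})$; see
\citet[Theorem 6.20]{ledoux1991}.

\begin{theorem}[\citealp{liaw2017}]\label{thm_dev}
Let $\bfXi\in\R^{p\times m}$ have independent entries with mean $0$, variance $1$ and sub-Gaussian
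norm at most $K$. For a deterministic matrix $\bfB$ with $p$ columns, the variable
$M=\sup_{\|\bfx\|\le1}\big|\|\bfXi^\top\bfB^\top\bfx\|-\sqrt m\|\bfB^\top\bfx\|\big|$ satisfies
$\|M\|_{L^8}\le CK^2\|\bfB\|_F$. Consequently,
\begin{align*}
\|\bfB\bfXi\|_{L^8}&\le\sqrt m\|\bfB\|+CK^2\|\bfB\|_F,\\
\|\bfB(\bfXi\bfXi^\top-m\bfI_p)\bfB^\top\|_{L^4}&\le CK^4\big(\sqrt m\|\bfB\|\|\bfB\|_F+\|\bfB\|_F^2\big).
\end{align*}
\end{theorem}

This is the integrated tail bound of the matrix deviation inequality; see also
\citet[Section 9.1]{vershynin2018}. It is applied to the image of the unit ball under $\bfB^\top$,
whose Gaussian width and radius are at most $\|\bfB\|_F$. The last line uses
$\|\bfB(\bfXi\bfXi^\top-m\bfI_p)\bfB^\top\|\le M(M+2\sqrt m\|\bfB\|)$.

\begin{theorem}[\citealp{silverstein1995}]\label{thm_mp}
Let $\bfZ\in\R^{p\times m}$ have i.i.d.\ standardized entries with a fixed law, and let
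$p/m\to y\in(0,\infty)$. Suppose that the empirical spectral distribution of $\bfSigma\succeq0$
converges weakly to a probability measure $\nu$. Then that of $m^{-1}\bfZ^\top\bfSigma\bfZ$
converges weakly, almost surely, to a probability measure $\mu$ whose Stieltjes transform
$m(\zeta)=\int(x-\zeta)^{-1}d\mu(x)$ satisfies
\begin{align}\label{eq_mp}
\zeta=-\frac1{m(\zeta)}+y\int\frac{t}{1+tm(\zeta)}\,d\nu(t),\qquad\operatorname{Im}\zeta>0 .
\end{align}
\end{theorem}

If $\nu$ is supported in $[0,b_0]$, a comparison with $\bfSigma=b_0\bfI_p$ shows that $\mu$ is
supported in $[0,b_0(1+\sqrt y)^2]$. If $\nu$ is not the point mass at zero, then
$m(\zeta)=-1/\zeta$ does not solve \eqref{eq_mp}, so $\mu$ is not the point mass at zero either.

The last result is an analogue of the standard $L^2$ bound for the Gaussian divergence.

\begin{lemma}\label{lem_div}
Assume \ref{A2} and \ref{A5}. Let $\bfX:\R^{p\times n}\to\R^{p\times n}$ and
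$G:\R^{p\times n}\to\mathbb C$ be bounded and locally Lipschitz, with derivatives that are square
integrable under the law of $\bfZ$. Then $\dv(\bfX)=\sum_e\{v'(z_e)X_e-\partial_eX_e\}$ satisfies
\[
\E[\dv(\bfX)G]=\sum_e\E[X_e\,\partial_eG],\qquad
\E\,\dv(\bfX)^2\le C\,\E\Big[\|\bfX\|_F^2+\sum_e\|\partial_e\bfX\|_F^2\Big],
\]
where $C$ depends only on $v_1$ and $v_2$.
\end{lemma}

\begin{proof}
Note that $v'(z_e)\in L^2$. By truncation, mollification and Fatou's lemma, we may assume that
$\bfX$ is smooth with compact support. The identity is then integration by parts. Put
$\dv_eu=v'(z_e)u-\partial_eu$. For $e\ne e'$, two integrations by parts give
\[
\E[\dv_eX_e\cdot\dv_{e'}X_{e'}]=\E[\partial_{e'}X_e\cdot\partial_eX_{e'}],
\]
and the sum of these terms is at most $\sum_e\E\|\partial_e\bfX\|_F^2$. For the terms with $e=e'$,
write $v'=g_1+g_2$ with $g_1$ Lipschitz and $g_2$ bounded, and let $u=X_e$. Integration by parts
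gives $\E[v'g_1u^2]=\E[g_1'u^2+2g_1u\,\partial_eu]$. Hence
\[
\E[g_1^2u^2]=\E\big[g_1'u^2+2g_1u\,\partial_eu-g_1g_2u^2\big]
\le\tfrac12\E[g_1^2u^2]+C\,\E\big[u^2+(\partial_eu)^2\big].
\]
It follows that $\E(\dv_eu)^2\le C'\E[u^2+(\partial_eu)^2]$. Summing over $e$ completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem_red} (reduction to a multilinear form)}\label{sec_reduction}

(a) By shift invariance, we may assume $\boldsymbol\mu_i=0$. Number the pooled observations as
$\bfx_1,\dots,\bfx_n$, and put $\bfY_j=\bfx_j\bfx_j^\top-\bfSigma_{i(j)}$ and
$\bfDelta=\bfSigma_1-\bfSigma_2$. Expanding $h$ shows that each of $B_n^{(1)},B_n^{(2)},C_n$ is an
average of $(\bfx_j^\top\bfx_k)^2$, minus two averages of
\[
\bfx_j^\top\bfx_k\bfx_k^\top\bfx_l=\bfx_j^\top\bfSigma_{i(k)}\bfx_l+\bfx_j^\top\bfY_k\bfx_l,
\]
plus an average of $\bfx_j^\top\bfx_k\,\bfx_l^\top\bfx_m$. All indices are distinct. In $C_n$, the
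pair $(j,l)$ in the displayed kernel runs once over each sample, and $k$ runs over the other sample.

The kernels $\bfx_j^\top\bfSigma_{i(k)}\bfx_l$, $\bfx_j^\top\bfY_k\bfx_l$ and
$\bfx_j^\top\bfx_k\,\bfx_l^\top\bfx_m$ have mean zero in each argument separately. By \eqref{eq_var},
their second moments are $\lesssim s^2f^2$, $f^4$ and $f^4$. Their averages thus have $L^2$ norms
$\lesssim sf/n$, $f^2n^{-3/2}$ and $f^2n^{-2}$, all of which are $\lesssim\delta\sigma$. The remaining
part of $U_n$ is
\[
\sum_{j,k}w_{jk}(\bfx_j^\top\bfx_k)^2=\|\bfDelta\|_F^2+\frac2{n_1}\sum_{j\in J_1}\tr(\bfY_j\bfDelta)
-\frac2{n_2}\sum_{j\in J_2}\tr(\bfY_j\bfDelta)+\sum_{j,k}w_{jk}\tr(\bfY_j\bfY_k).
\]
By \eqref{eq_var}, the linear terms have $L^2$ norm
$\lesssim s\|\bfDelta\|_F/\sqrt n\asymp\varepsilon\sqrt\vartheta\,\sigma$. We record that under
$\mathsf H_0$ the averages of $\bfx_j^\top\bfSigma_1\bfx_l$ cancel in $U_n$, so that
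\begin{align}\label{eq_null}
U_n=\sum_{j,k}w_{jk}\tr(\bfY_j\bfY_k)+O_\PR(f^2n^{-3/2}).
\end{align}

Write $\bfz_j\bfz_j^\top-\bfI_p=\bfO_j+\bfD_j$ with $\bfD_j$ diagonal, and let $\bfR=\bfR_{jk}$ have the
rows $\bfr_a^\top$. Then
\[
\tr(\bfY_j\bfY_k)-\tr(\bfO_j\bfR\bfO_k\bfR^\top)
=\sum_a(z_{aj}^2-1)\,\bfr_a^\top(\bfz_k\bfz_k^\top-\bfI_p)\bfr_a+\tr(\bfD_k\bfR^\top\bfO_j\bfR).
\]
This kernel also has mean zero in each argument. The first term has second moment
$\lesssim\sum_a\|\bfr_a\|^4\le s^2f^2$, and the second is bounded in the same way using the columns of
$\bfR$. The weighted sum of these kernels therefore has $L^2$ norm
$\lesssim sf/n\asymp\varepsilon\sigma$. This proves the first bound in (a).

For $j\ne k$, \eqref{eq_O} gives
\[
\E\tr^2(\bfO_j\bfR\bfO_k\bfR^\top)=2\sum_{a\ne b}\E(\bfr_a^\top\bfO_k\bfr_b)^2=2\|\bfR\|_F^4+O(s^2f^2).
\]
Terms belonging to different pairs $\{j,k\}$ are uncorrelated. Hence
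\[
\E Q(\bfZ)^2=\frac4{\sigma^2}\sum_{j,k}w_{jk}^2\big\{\|\bfR_{jk}\|_F^4+O(s^2f^2)\big\}=1+O(\varepsilon^2).
\]

(b) The same expansion gives $\|B_n^{(i)}-\tr(\bfSigma_i^2)\|_{L^2}\lesssim f^2/\sqrt n$. Thus
$\hat\sigma_n=\sum_i2\tr(\bfSigma_i^2)/n_i+o_\PR(\sigma_n)$, which proves the first claim. If
$\vartheta_n=o(n)$, then $\|\bfDelta\|_F=o(f)$. In this case both $\sigma_n$ and
$\sum_i2\tr(\bfSigma_i^2)/n_i$ equal $(1+o(1))(n_1^{-1}+n_2^{-1})f^2$.

(c) For a set $A$ of four entries, let $\Gamma_A=\prod_{e\in A}z_e-\prod_{e\in A}\xi_e$. These
variables are orthogonal for different $A$. A telescoping sum shows that
$\|\Gamma_A\|_{L^2}\le4\max_e\|z_e-\xi_e\|_{L^2}$. The squared coefficients of $Q$ add up to
$\E Q(\bfZ)^2\lesssim1$, and the same is true of $\bar Q$. This proves (c).

(d) The matrices $\bar\bfSigma_i$ and $\bfSigma_i-\bar\bfSigma_i$ have orthogonal ranges, so
$\bfSigma_i^{1/2}-\bar\bfSigma_i^{1/2}=(\bfSigma_i-\bar\bfSigma_i)^{1/2}$. For $\bfA,\bfB\succeq0$ we have
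$\|\bfA^{1/2}\bfB^{1/2}\|_F^2\le\|\bfA\|_F\|\bfB\|_F$. Hence, by \ref{A4},
\[
\|\bfR_{jk}-\bar\bfR_{jk}\|_F\le2\Big(f\max_i\|\bfSigma_i-\bar\bfSigma_i\|_F\Big)^{1/2}=o(f).
\]
In particular, $\bar\sigma/\sigma\to1$. By \eqref{eq_O},
$\E\tr^2(\bfO_j\bfA\bfO_k\bfB^\top)\le4\|\bfA\|_F^2\|\bfB\|_F^2$ for $j\ne k$ and all $\bfA,\bfB$. Apply
this to the two terms of
\[
\bfR\bfO_k\bfR^\top-\bar\bfR\bfO_k\bar\bfR^\top
=(\bfR-\bar\bfR)\bfO_k\bfR^\top+\bar\bfR\bfO_k(\bfR-\bar\bfR)^\top .
\]
We obtain $\|\sigma Q(\bfZ)-\bar\sigma\bar Q(\bfZ)\|_{L^2}=o(f^2/n)=o(\sigma)$, and (d) follows. \qed

\end{document}
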